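\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HH}{\mathsf{HH}}
\DeclareMathOperator{\HC}{\mathsf{HC}}
\DeclareMathOperator{\ide}{\mathsf{id}}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subseteq}
\newcommand{\ov}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\nat}{\natural}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\bx}{\mathbf x}
\newcommand{\byy}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
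\newcommand{\ft}{\mathfrak t}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Relative cyclic homology of algebra extensions]{Relative cyclic homology of algebra extensions and the optimal form of Goodwillie's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a commutative ring and $M$ any ideal of a $k$-algebra $C$. We extend to this setting the small mixed complex that Guccione and Guccione attached to a square zero ideal. We then determine all the multiples of powers of the periodicity operator that vanish for every $k$-pure ideal with $M^{m+1}=0$. Put $\rho=m(\lfloor n/2\rfloor+1)$ and $c=(\rho+\lceil n/2\rceil)!/\lceil n/2\rceil!$. For $0\ne\gamma\in k$, the map $\gamma S^r\colon\HC_{n+2r}(C,M)\to\HC_n(C,M)$ is zero for all such ideals if and only if $r\ge\rho$ and $c$ divides $\gamma$. Thus both the exponent and the denominator in Goodwillie's nilpotence theorem are found exactly.
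\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a commutative ring, $C$ a unital $k$-algebra, $M$ a two sided ideal and $A=C/M$. When $M^2=0$, Guccione and Guccione \cite[Theorem~3.2]{G-G} constructed a small mixed complex that computes the cyclic type homologies of $C$ relative to $M$. They proposed it as a tool for studying nilpotent ideals, and used it to lower the power of the periodicity operator $S$ that occurs in Goodwillie's theorem \cite{G}. Later, with Valqui \cite{G-G-V}, they found an analogous complex when $C\to A$ has a multiplicative section. We have two main results. The first one (Theorems~\ref{th3.1} and~\ref{th3.2}) gives the small complex for every ideal, and contains both constructions. The second one (Theorem~\ref{th4.1}) settles the question about $S$, for every order of nilpotence, every degree and every ground ring. It says that if $M^{m+1}=0$ and $M$ is a pure $k$-submodule of $C$ (which is automatic over a field), then
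\[
\frac{(\rho+\lceil n/2\rceil)!}{\lceil n/2\rceil!}\,S^{\rho}\colon\HC_{n+2\rho}(C,M)\to\HC_n(C,M),\qquad\text{where }\rho=m(\lfloor n/2\rfloor+1),
\]
is zero, and that every identity $\gamma S^r=0$ valid for all such pairs is a multiple of this one.

\smallskip

Let us compare this with the earlier bounds. Goodwillie's proof gives the exponent $m(n+1)$ and, after clearing denominators, the coefficient $(m(n+1))!$ (see \cite[Section~4.1]{L}). For $m=1$, over a field of characteristic zero, the exponent $\lfloor n/2\rfloor+1$ is due to \cite{G-G}. Over such a field the vanishing of $S^\rho$ can also be extracted from the description of cyclic homology by free presentations in \cite{Q} and \cite{C-Q}, so we make no claim of novelty for that special case. What we add is the integral statement, and the optimality of the exponent and of the coefficient. The optimality shows that the bound stated in \cite[Theorem~4.6]{G-G} for higher orders of nilpotence needs to be corrected (Remark~\ref{re4.7}).

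\smallskip

The contents of the sections are as follows.

\smallskip

Section~2 collects the standard facts about cyclic modules on which we rely.

\smallskip

In Section~3 we single out a functorial mixed subcomplex of the canonical relative complex, with contractible quotient. If $C\to A$ has a unital linear section, this subcomplex is $X_n\oplus X_{n-1}$ in degree $n$, where $X_n=M\ot\ov C^{\ot n}$, and its operators have the form
\[
\breve b(\bx,\byy)=\bigl(b(\bx)+(\ide-t)(\byy),-\tilde b(\byy)\bigr)\quad\text{and}\quad\breve B(\bx,\byy)=(0,N(\bx)).
\]
The maps $t$ and $N$, and the formula for the comparison map, come from \cite{G-G}. Describing the image of that map intrinsically is what allows us to drop the hypotheses on $M$.

\smallskip

Section~4, which does not depend on Section~3, deals with $S$. A simplicial resolution reduces the vanishing statement to the vanishing of one integral cohomology class of a small category. This class is the Euler class of a sum $\bC(a+1)\oplus\cdots\oplus\bC(h)$ of characters of the circle. It is zero because a nonconstant polynomial whose roots have multiplicity at most $m$ is not an $(m+1)$-th power. The two propositions behind this argument are proved in Appendix~A, and the examples that give the optimality are built in Appendix~B. Representations of this kind were used by Hesselholt and Madsen \cite{H-M} and by Hesselholt \cite{H} for truncated polynomial algebras and the projections between them. Our point is that they control all nilpotent extensions.

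\smallskip

We close the introduction by fixing the notation.

\begin{notations}\label{not1.1}
We write $\ov C=C/k1$ and $\bx_i^j=x_i\ot\cdots\ot x_j$. Moreover,
\[
\ft(\bx_0^n)=(-1)^nx_n\ot\bx_0^{n-1}\quad\text{and}\quad b'(\bx_0^n)=\sum_{j=0}^{n-1}(-1)^j\bx_0^{j-1}\ot x_jx_{j+1}\ot\bx_{j+2}^n.
\]
Products are always taken in $C$.
\end{notations}

\begin{notations}\label{not1.2}
To integers $m\ge1$ and $n\ge0$ we attach the numbers
\[
\rho=m(\lfloor n/2\rfloor+1),\qquad a=\lceil n/2\rceil,\qquad h=a+\rho,\qquad c=h!/a!.
\]
Thus $h=(m+1)a+m$ if $n$ is even, and $h=(m+1)a$ if $n$ is odd.
\end{notations}

\section{Preliminaries}
Nothing in this section is new; a general reference is \cite{L}. All chain complexes are concentrated in nonnegative degrees.

\subsection{The relative homologies}
Let $(\Omega,b,B)$, with $\Omega_n=C\ot\ov C^{\ot n}$, be the normalized mixed complex of $C$, and let $\fX$ be the kernel of its projection onto that of $A$. It is spanned by the elementary tensors with some factor in $M$. The Hochschild, cyclic, negative and periodic homologies of $C$ relative to $M$ are those of $\fX$. A morphism of mixed complexes that is bijective on Hochschild homology is bijective on all four homologies.

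We call $M$ \emph{pure} if $M\ot Y\to C\ot Y$ is injective for every $k$-module $Y$. This holds if $C\to A$ has a linear section, and also if $A$ is flat.

\subsection{Cyclic modules}
The cyclic category $\Lambda$ has objects $[p]$, $p\ge0$. A morphism $[p]\to[p']$ is a nondecreasing map $\phi\colon\bZ\to\bZ$ with $\phi(i+p+1)=\phi(i)+p'+1$, taken up to addition of multiples of $p'+1$. We also write $\phi$ for the induced map $\bZ/(p+1)\to\bZ/(p'+1)$. Since $\Lambda\simeq\Lambda^{\mathrm{op}}$, we can regard cyclic modules as covariant functors on $\Lambda$, as in \cite{K}. The cyclic module $C^\nat$ has $C^\nat[p]=C^{\ot(p+1)}$, and $\phi$ acts by multiplying, in order, the factors in each of its fibers.

A complex $E$ of cyclic modules has a total mixed complex, and hence groups $\HH_*(E)$ and $\HC_*(E)$. A morphism that is bijective on $\HH_*$ will be called an \emph{equivalence}. For instance, $E\to E'$ is an equivalence if each $E[p]\to E'[p]$ is a quasi-isomorphism. The groups $\HC_*(C,M)$ are those of $\ker(C^\nat\to A^\nat)$.

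\subsection{The periodicity operator as a cap product}\label{cap}
For a small category $\mathcal D$, the ring $H^*(B\mathcal D,\bZ)$ is $\mathrm{Ext}^*(\bZ,\bZ)$, computed in functors from $\mathcal D$ to abelian groups. By the work of Connes, $H^*(B\Lambda,\bZ)=\bZ[u]$ with $u$ of degree $2$, the groups $\HC_*(E)$ are the homology of $\Lambda$ with coefficients in $E$, and $S$ is the cap product with $u$, up to sign (\cite{C}; see also \cite[Chapters~6 and~7]{L} and \cite[Section~1]{K}). Explicitly, let $\cP\to\bZ$ be a projective resolution of the constant cyclic abelian group and let $\chi\colon\cP\to\bZ[2r]$ represent $u^r$. Then $\pm S^r$ is the composite
\[
\HC_*(E)\simeq\HC_*(E\ot_{\bZ}\cP)\xrightarrow{\ \ide\ot\chi\ }\HC_{*-2r}(E).
\]

\subsection{Tensor products}
The cyclic Eilenberg--Zilber theorem (\cite{H-J}, \cite[Section~4.3]{L}) identifies the Hochschild and cyclic homologies of a tensor product of cyclic modules with those of the tensor product of their mixed complexes, naturally and compatibly with $S$.

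\begin{lemma}\label{le2.1}
Let $Y$ be a cyclic abelian group whose Hochschild homology is a single group $H$, placed in degree $i$. For complexes $E$ of torsion free cyclic abelian groups there is a natural isomorphism $\HC_{*+i}(E\ot Y)\simeq\HC_*(E\ot H)$, compatible with $S$.
\end{lemma}

\begin{proof}
In the mixed complex of $Y$, the $i$-cycles and the chains of degree greater than $i$ form a mixed subcomplex. It maps quasi-isomorphically both to the whole complex and to $H[i]$. Now tensor with the mixed complex of $E$.
\end{proof}

\section{The relative cyclic homology of an arbitrary extension}
In this section $M$ is any two sided ideal of $C$. We first define the small complex intrinsically and then compute its operators.

\subsection{A subcomplex of the canonical relative complex}
Let $X_n\sub\fX_n$ be the span of the tensors $\bx_0^n$ with $x_0\in M$, and let $1\ot\fX$ be the image of $\fX$ under the map $\Omega_n\to\Omega_{n+1}$ that sends $\bx$ to $1\ot\bx$. We put
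\[
\fX'=X+1\ot\fX\qquad\text{and}\qquad\fY=\{\omega\in\fX':b(\omega)\in\fX'\}.
\]
These graded modules are functorial in $(C,M)$.

\begin{theorem}\label{th3.1}
$\fY$ is a mixed subcomplex of $\fX$, and $(\fX/\fY,b)$ is contractible. Hence $\fY$ computes the Hochschild, cyclic, negative and periodic homologies of $C$ relative to $M$.
\end{theorem}

\begin{proof}
Clearly $b(\fY)\sub\fY$. Since $B(\fX)\sub1\ot\fX$ and $bB=-Bb$, we have $B(\fX)\sub\fY$. For $\bx\in C^{\ot(n+1)}$ the equality
\begin{equation}\label{eq1}
b(1\ot\bx)=\bx-\ft(\bx)-1\ot b'(\bx)
\end{equation}
holds in $\Omega_n$. So, if $\bx$ is elementary and has a factor in $M$, then $\bx\equiv\ft(\bx)$ modulo $\fX'+b(\fX')$. Some $\ft^j(\bx)$ lies in $X$, and therefore $\fX=\fX'+b(\fX')$. Thus $b$ induces a surjection from $U=\fX'/\fY$ to $\fX/\fX'$, which is injective by the definition of $\fY$. This means that $\fX/\fY=U\oplus b(U)$, with $b$ injective on $U$.
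\end{proof}

\subsection{An explicit description}
Assume now that $C\to A$ has a linear section preserving $1$, as is always the case for a proper ideal over a field. We identify $C$ with $A\oplus M$, denote the projections by $\pi_A$ and $\pi_M$, and put $f(x,y)=\pi_M(xy)$ for $x,y\in A$. Then $\ov C=\ov A\oplus M$ and $X_n=M\ot\ov C^{\ot n}$.

Let $\bx=\bx_0^n\in X_n$ have all its factors in $A\cup M$. Suppose that $w+1$ of them belong to $M$, the last one being $x_i$. We define
\begin{gather*}
t(\bx)=(-1)^{in}\bx_i^n\ot\bx_0^{i-1},\qquad N(\bx)=\sum_{j=0}^wt^j(\bx),\qquad\sigma(\bx)=\sum_{j=0}^{n-i}1\ot\ft^j(\bx),\\
\tilde b(\bx)=b'(\bx)+(-1)^n\pi_A(x_n)x_0\ot\bx_1^{n-1}+\sum_{j=i+1}^{n-1}(-1)^{jn}f(x_j,x_{j+1})\ot\bx_{j+2}^n\ot\bx_0^{j-1},
\end{gather*}
with $\tilde b=0$ on $X_0$. Note that $t(\bx)=\ft^{n-i+1}(\bx)$. Let $\breve X_n=X_n\oplus X_{n-1}$ and
\[
\breve b(\bx,\byy)=\bigl(b(\bx)+(\ide-t)(\byy),-\tilde b(\byy)\bigr),\qquad\breve B(\bx,\byy)=(0,N(\bx)).
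\]

\begin{theorem}\label{th3.2}
$(\breve X,\breve b,\breve B)$ is a mixed complex, and $\vartheta(\bx,\byy)=\bx+\sigma(\byy)$ defines an isomorphism of mixed complexes from it onto $\fY$. In particular it computes the four homologies of $C$ relative to $M$.
\end{theorem}

\begin{proof}
Let $\byy\in X_n$ be elementary as above. Summing \eqref{eq1} over its rotations gives
\begin{equation}\label{eq2}
b\sigma(\byy)=\byy-t(\byy)-\sum_{j=0}^{n-i}1\ot b'\ft^j(\byy).
\end{equation}
Hence $\vartheta$ takes values in $\fY$. Define $\theta\colon\Omega_n\to\breve X_n$ by
\[
\theta(\bx_0^n)=\bigl(\pi_M(x_0)\ot\bx_1^n,\ \pi_A(x_0)\pi_M(x_1)\ot\bx_2^n\bigr).
\]
For $1\le j\le n-i$ the tensor $\ft^j(\byy)$ begins with an element of $A$, so $\theta\vartheta=\ide$.

We claim that $\theta$ is injective on $\fY$. This is clear in degree $0$. Let $n>0$ and let $\omega\in\fY_n$ satisfy $\theta(\omega)=0$. Write $\pi$ for the endomorphism $\pi_A\ot\ide$ of $\ov C^{\ot n}$. Since $\omega\in\fX'$, we have $\omega=1\ot\bz$, where $\bz\in\ov C^{\ot n}$, $\pi_A^{\ot n}(\bz)=0$ and $\pi(\bz)=\bz$. The projection $\Omega_{n-1}\to\ov C^{\ot n}$ followed by $\pi$ kills $\fX'$, and so it kills $b(\omega)$. By \eqref{eq1} this gives $\bz=\pi\ft(\bz)$. Then $\bz=(\pi\ft)^n(\bz)=\pi_A^{\ot n}(\bz)=0$, as claimed. Therefore $\vartheta$ is a bijection onto $\fY$, with inverse $\theta$.

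It remains to compute $\theta b\vartheta$ and $\theta B\vartheta$. By \eqref{eq2},
\[
\theta b\sigma(\byy)=\Bigl((\ide-t)(\byy),\ -\sum_{j=0}^{n-i}(\pi_M\ot\ide)b'\ft^j(\byy)\Bigr).
\]
The term $j=0$ of the sum is $b'(\byy)$. For $j\ge1$ only the first summand of $b'$ survives. The term $j=1$, which is present exactly when $y_n\in A$, is the second summand of $\tilde b(\byy)$, and the terms $j\ge2$ are the summands involving $f$. So $\theta b\vartheta=\breve b$. Finally $B\sigma=0$, and for $\bx\in X_n$ we have $B(\bx)=\sum_{j=0}^n1\ot\ft^j(\bx)=\sigma N(\bx)$. So $\theta B\vartheta=\breve B$.
\end{proof}

For $M^2=0$, separating the terms that involve $f$ recovers the double mixed complex of \cite[Theorem~3.2]{G-G}. For $f=0$, separating the terms that involve the product of $M$ recovers the complex over $k$ of \cite{G-G-V}.

\begin{corollary}
If $\bQ\sub k$, then $\HC_*(C,M)$ is the homology of $(X/(\ide-t)X,b)$.
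\end{corollary}

\begin{proof}
On the tensors with $w+1$ factors in $M$ we have $t^{w+1}=\ide$. Hence the rows $X_n\xleftarrow{\ide-t}X_n\xleftarrow{N}X_n\leftarrow\cdots$ of the double complex computing $\HC_*(\breve X)$ are resolutions of $X_n/(\ide-t)X_n$.
\end{proof}

\section{The periodicity operator of a nilpotent extension}
From now on $m\ge1$ and $n\ge0$ are fixed, and $\rho$, $a$, $h$, $c$ are as in Notations~\ref{not1.2}.

\subsection{The annihilator of $S^r$}

\begin{theorem}\label{th4.1}
Let $k$ be a commutative ring, $\gamma\in k$ and $r\ge0$. The following assertions are equivalent:
\begin{enumerate}
\item The map $\gamma S^r\colon\HC_{n+2r}(C,M)\to\HC_n(C,M)$ is zero for every $k$-algebra $C$ and every pure ideal $M$ with $M^{m+1}=0$.
\item This map is zero whenever $M^{m+1}=0$ and the $k$-modules $C$ and $C/M$ are free.
\item Either $\gamma=0$, or $r\ge\rho$ and $\gamma\in ck$.
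\end{enumerate}
\end{theorem}

We deduce this from three propositions. For $\al\in\mathbb N^{p+1}$ and $\phi\colon[p]\to[p']$, put $|\al|=\sum\al_i$ and $(\phi\al)_j=\sum_{\phi(i)=j}\al_i$. Tuples are compared coordinatewise. We call $\al$ \emph{admissible} if
\[
0\le\al_i\le m\ \text{ for all $i$}\qquad\text{and}\qquad1\le|\al|\le h.
\]
We call a complex $(E,\partial)$ of cyclic modules \emph{admissible} if there are decompositions $E_q[p]=\bigoplus_\al E_q^\al$, indexed by the admissible $\al\in\mathbb N^{p+1}$, such that
\[
\partial(E_q^\al)\sub\bigoplus_{\be\ge\al}E_{q-1}^\be\qquad\text{and}\qquad\phi(E_q^\al)\sub\bigoplus_{\be\ge\phi\al}E_q^\be\quad\text{for all $\phi$.}
\]

\begin{proposition}\label{pr4.2}
If $E$ is admissible, then $cS^\rho$ is zero on $\HC_*(E)$.
\end{proposition}

\begin{proof} See Appendix~A. \end{proof}

For $k$-modules $V$ and $W$, let $T_m(V,W)$ be the quotient of the tensor algebra of $V\oplus W$ by the $(m+1)$-th power of the ideal generated by $W$. We grade it by giving weight $0$ to $V$ and weight $1$ to $W$.

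\begin{proposition}\label{pr4.3}
For $i\le n$, the module $\HH_i(T_m(V,W))$ vanishes in weights greater than $h$.
\end{proposition}

\begin{proof} See Appendix~A. \end{proof}

\begin{proposition}\label{pr4.4}
Let $k=\bZ$ and $r\ge0$. There are a ring $C$, an ideal $M$ with $M^{m+1}=0$, and a class $\xi\in\HC_{n+2r}(C)$, such that:
\begin{enumerate}
\item $C$ and $C/M$ are free abelian groups.
\item The image of $\xi$ in $\HC_{n+2r}(C/M)$ is zero.
\item $S^r(\xi)$ generates a direct summand of $\HC_n(C)$, which is isomorphic to $\bZ$ if $r<\rho$ and to $\bZ/c$ if $r\ge\rho$.
\end{enumerate}
\end{proposition}

\begin{proof} See Appendix~B. \end{proof}

\begin{proof}[Proof of Theorem~\ref{th4.1}]
That (1) implies (2) is clear.

Assume (2), and take $C$, $M$ and $\xi$ from Proposition~\ref{pr4.4}. The image of $\xi$ in the cyclic homology of the $k$-algebra $C\ot_{\bZ}k$ comes from a relative class, so $\gamma S^r$ kills it. By the universal coefficient theorem, $\HC_n(C)\ot_{\bZ}k\to\HC_n(C\ot_{\bZ}k)$ is injective. Thus $S^r(\xi)\ot\gamma=0$. This says that $\gamma=0$ if $r<\rho$, and that $\gamma\in ck$ if $r\ge\rho$. So (3) holds.

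To see that (3) implies (1) it is enough to treat $\gamma=c$ and $r=\rho$. Consider the forgetful functor from pairs $(C,M)$ with $M^{m+1}=0$ to pairs of $k$-modules. Its left adjoint sends $(V,W)$ to $T_m(V,W)$ with the ideal of elements of positive weight. Let $(C_\bullet,M_\bullet)\to(C,M)$ be the associated simplicial resolution. So $C_q=T_m(C_{q-1},M_{q-1})$, where $(C_{-1},M_{-1})=(C,M)$. Put $A_q=C_q/M_q$.

The augmented complexes $C_\bullet\to C$ and $M_\bullet\to M$ are contractible over $k$ \cite[Section~8.6]{W}. Each $M_q$ is pure in $C_q$: for $q\ge0$ it is a direct summand, and for $q=-1$ this is our hypothesis. Hence $A_\bullet\ot Y\to A\ot Y$ is a quasi-isomorphism for every $k$-module $Y$, and so for every complex $Y$. By the Eilenberg--Zilber theorem and induction on $p$, the maps $A_\bullet^{\ot(p+1)}\to A^{\ot(p+1)}$ are quasi-isomorphisms. The same is true for $C_\bullet$.

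Let $F^j_q$ be the part of $C_q^\nat$ of weight at least $j$. The part of $C_q$ of weight at least $i$ is $M_q^i$, so the faces of $C_\bullet$ do not lower the weight of any tensor factor. Therefore $F^j$ is a complex of cyclic modules, and $F^1/F^{h+1}$, decomposed according to the weights of the tensor factors, is admissible. Since $F^1=\ker(C_\bullet^\nat\to A_\bullet^\nat)$, the previous paragraph gives $\HC_*(F^1)=\HC_*(C,M)$.

By Proposition~\ref{pr4.3}, $\HH_i(F^{h+1}_q)=0$ for all $q\ge0$ and $i\le n$. It follows that $\HH_i(F^{h+1})=0$ for $i\le n$, and then that $\HC_n(F^{h+1})=0$. So the map
\[
\HC_n(F^1)\to\HC_n(F^1/F^{h+1})
\]
is injective. The projection commutes with $S$, and Proposition~\ref{pr4.2} completes the proof.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{co4.5}
Let $k$ be a field. If its characteristic is zero or greater than $h$, then the least $r$ such that $S^r\colon\HC_{n+2r}(C,M)\to\HC_n(C,M)$ vanishes whenever $M^{m+1}=0$ is $m(\lfloor n/2\rfloor+1)$. In the remaining characteristics there is no such $r$.
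\end{corollary}

\begin{proof}
Since $h\ge2a$, each of the numbers $1,\dots,h$ has a multiple among $a+1,\dots,h$. So the primes dividing $c$ are exactly those not exceeding $h$. Apply Theorem~\ref{th4.1} with $\gamma=1$.
\end{proof}

\begin{remark}
Purity cannot be omitted. If $k=C=\bQ[x]/(x^2)$ and $M=(x)$, then $\fX$ is $M$ in degree $0$, and every $S^r$ maps onto $\HC_0(C,M)\ne0$. On the other hand, no hypothesis is needed for derived relative cyclic homology, which is computed from $k$-free simplicial resolutions of $C$ and $A$. Indeed, use in the proof above the forgetful functor to pairs of sets. Then $C_\bullet$ and $A_\bullet$ are such resolutions, and the last two paragraphs of the proof apply to them.
\end{remark}

\begin{remark}\label{re4.7}
Put $l=\lfloor n/2\rfloor+1$. Theorem~4.6 of the arXiv version of \cite{G-G} states that, in characteristic zero, the exponent $jl$ suffices when $M^{2^j}=0$. By Corollary~\ref{co4.5} the least exponent is $(2^j-1)l$. So that statement is correct and optimal for $j=1$, and fails for all $j\ge2$ and all $n$. The induction in its proof applies the case $j=1$ with target degree $n+2(j-1)l$, but with the exponent $l$ that belongs to degree $n$.
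\end{remark}

\appendix

\section{}
Here we prove Propositions~\ref{pr4.2} and~\ref{pr4.3}.

Let $\cQ$ be the category whose objects are the admissible tuples, a morphism $\al\to\be$ being a morphism $\phi$ of $\Lambda$ with $\phi\al\le\be$. Let $\pi\colon\cQ\to\Lambda$ be the forgetful functor.

\begin{lemma}\label{leA.1}
The class $c\,\pi^*(u)^\rho\in H^{2\rho}(B\cQ,\bZ)$ is zero.
\end{lemma}

\begin{proof}
Let $\bT$ be the circle group and let $\bC(j)$ be $\bC$ with $z\in\bT$ acting by $z^j$. For a $\bT$-space $Y$, write $Y_{\bT}$ for its Borel construction and $e\in H^2(Y_{\bT},\bZ)$ for the Euler class of $\bC(1)$. We will construct a $\bT$-space $Y$ such that $Y_{\bT}$ has the cohomology of $B\cQ$, with $e$ corresponding to $\pm\pi^*(u)$, and an equivariant map
\begin{equation}\label{eq3}
v\colon Y\to\bigl(\bC(a+1)\oplus\cdots\oplus\bC(h)\bigr)\setminus\{0\}.
\end{equation}
This suffices. Indeed, $v$ gives a nowhere zero section of a vector bundle on $Y_{\bT}$ whose Euler class is $\prod_{j=a+1}^h(je)=ce^\rho$.

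\smallskip

\noindent\emph{Points on the circle.} Let $\Theta[p]$ be the space of nondecreasing maps $\theta\colon\bZ\to\mathbb R$ with $\theta(j+p+1)=\theta(j)+1$, modulo addition of integers. By composition, $\Theta$ is a contravariant functor on $\Lambda$. Put $\zeta_j(\theta)=\exp(2\pi\sqrt{-1}\,\theta(j))$ for $0\le j\le p$. The group $\bT\simeq\mathbb R/\bZ$ acts by translations, rotating all the $\zeta_j$. The point $\zeta_0$ and the gaps $\theta(j+1)-\theta(j)$ identify $\Theta[p]$ with $\bT\times\Delta^p$. For an admissible $\al\in\mathbb N^{p+1}$, let
\[
\Theta(\al)=\Bigl\{\theta\in\Theta[p]:\sum_{j:\,\zeta_j(\theta)=\zeta}\al_j\le m\text{ for all }\zeta\in\bT\Bigr\}.
\]
Since $\zeta_j(\theta\phi)=\zeta_{\phi(j)}(\theta)$, this is a contravariant functor on $\cQ$. Since all $\al_j\le m$, the space $\Theta(\al)$ is the product of $\bT$ with a subset of $\Delta^p$ that contains the interior. Such a subset is star shaped, so $\Theta(\al)_{\bT}$ is contractible.

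\smallskip

\noindent\emph{Polynomials.} Let $Z(\al)$ be the space of tuples $g=(g_0,\dots,g_p)\ne(1,\dots,1)$ of real polynomials of the form
\[
g_j(X)=\prod_{i=1}^{\al_j}(1-s_{ji}X),\qquad1\ge s_{j1}\ge\cdots\ge s_{j\al_j}\ge0.
\]
In the coordinates $s_{ji}$ it is a product of simplices with one vertex removed. It is convex, and it is nonempty because $|\al|\ge1$. The formula $(\phi g)_j=\prod_{\phi(i)=j}g_i$ makes $Z$ a covariant functor on $\cQ$ (the missing parameters are set equal to $0$).

\smallskip

\noindent\emph{The space $Y$.} Let $Y=B(\Theta,\cQ,Z)$ be the two sided bar construction, that is, the realization of the simplicial $\bT$-space whose $q$-simplices are
\[
\coprod_{\al^0\to\cdots\to\al^q}\Theta(\al^q)\times Z(\al^0).
\]
Similarly, let $Y'=B(\Theta,\Lambda,*)$. The Borel construction commutes with realization, and it makes every summand above contractible. So $Y_{\bT}\to B\cQ$ and $Y'_{\bT}\to B\Lambda$ induce isomorphisms in cohomology. The evident $\bT$-map $Y\to Y'$ lies over $B\pi$.

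On $Y'_{\bT}$ we have $e=\lambda u$ for an integer $\lambda$. The automorphism group $\Gamma$ of $[p]$ is cyclic of order $p+1$. It preserves the orbit $O\simeq\bT$ of the map $\theta(j)=j/(p+1)$, and acts on it through an embedding $\Gamma\to\bT$. So $B(O,\Gamma,*)_{\bT}\simeq B\Gamma$, and $e$ restricts to a generator of $H^2(B\Gamma,\bZ)=\bZ/(p+1)$. Hence $\lambda$ is prime to $p+1$ for all $p$, and $\lambda=\pm1$. Thus $e=\pm\pi^*(u)$ on $Y_{\bT}$.

\smallskip

\noindent\emph{The map $v$.} For $\theta\in\Theta(\al)$ and $g\in Z(\al)$, let
\[
\Pi(\theta,g)=\prod_{j=0}^pg_j(\zeta_j(\theta)X)\in\bC[X].
\]
This polynomial has constant term $1$, and its degree lies between $1$ and $h$. Its roots are the numbers $(s_{ji}\zeta_j)^{-1}$ with $s_{ji}>0$. A root determines the value $\zeta_j$, so by the definition of $\Theta(\al)$ every root has multiplicity at most $m$. Expand
\[
\Pi(\theta,g)^{1/(m+1)}=1+v_1X+v_2X^2+\cdots
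\]
as a formal power series, and put $v(\theta,g)=(v_{a+1},\dots,v_h)$. This depends continuously on $(\theta,g)$, and the action of $z\in\bT$ multiplies $v_j$ by $z^j$.

Suppose that $v(\theta,g)=0$, and let $Q=1+v_1X+\cdots+v_aX^a$. Then $\Pi(\theta,g)\equiv Q^{m+1}$ modulo $X^{h+1}$. Since $(m+1)a\le h$, both sides have degree at most $h$, and so they are equal. Then $Q$ is nonconstant and $\Pi(\theta,g)$ has a root of multiplicity greater than $m$, a contradiction.

Finally, $\Pi(\theta\phi,g)=\Pi(\theta,\phi g)$ for every morphism $\phi$ of $\cQ$. So the maps $(\theta,g)\mapsto v(\theta,\phi g)$, where $\phi$ is the composite $\al^0\to\al^q$, are compatible with faces and degeneracies. They define the map \eqref{eq3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr4.2}]
For a functor $\Phi$ from $\cQ$ to abelian groups, put
\[
(E\odot\Phi)_q[p]=\bigoplus_\al E_q^\al\ot_{\bZ}\Phi(\al).
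\]
Let $\phi\colon[p]\to[p']$, and let $\psi\colon E_q[p]\to E_{q'}[p']$ be a linear map whose components $\psi^\be_\al\colon E^\al_q\to E^\be_{q'}$ vanish unless $\phi\al\le\be$. Define
\[
\psi\odot\phi=\sum_{\phi\al\le\be}\psi^\be_\al\ot\Phi(\phi\colon\al\to\be).
\]
This is additive in $\psi$, and matrix multiplication gives $(\psi'\odot\phi')(\psi\odot\phi)=\psi'\psi\odot\phi'\phi$. Hence the maps $E(\phi)\odot\phi$ and $\partial\odot\ide$ make $E\odot\Phi$ a complex of cyclic modules. The functor $E\odot-$ is additive, so it extends to complexes and preserves homotopies. Also, $E\odot\pi^*H=E\ot_{\bZ}H$ for every cyclic abelian group $H$.

Let $\cP\to\bZ$ and $\chi\colon\cP\to\bZ[2\rho]$ be as in Subsection~\ref{cap}. Let $\cP'\to\bZ$ be a projective resolution of the constant functor on $\cQ$, and let $\iota\colon\cP'\to\pi^*\cP$ lift the identity of $\bZ$. Each $\iota(\al)$ is a map between free resolutions of the group $\bZ$, hence a homotopy equivalence. Filtering by $q$, we see that
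\[
E\odot\iota\colon E\odot\cP'\to E\ot_{\bZ}\cP
\]
is an equivalence. By Lemma~\ref{leA.1}, the map $c\,\pi^*(\chi)\circ\iota$ is null homotopic. Therefore so is $c(\ide\ot\chi)\circ(E\odot\iota)$. Thus $c(\ide\ot\chi)$ induces zero on cyclic homology. By Subsection~\ref{cap}, the induced map is $\pm cS^\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr4.3}]
Let $R=\bZ\langle x,y\rangle$, with $x$ of weight $0$ and $y$ of weight $1$. Let $R_+$ be its augmentation ideal and $J=(y)^{m+1}$. We first bound the weights of $\mathrm{Tor}^{R/J}_*(\bZ,\bZ)$, using Gruenberg's resolution \cite{Gr}. Put $L_{2j}=J^j$ and $L_{2j+1}=J^jR_+$. These ideals decrease, $L_{i+2}=JL_i$, and
\[
\cdots\to L_2/L_4\to L_1/L_3\to L_0/L_2\to\bZ\to0
\]
is exact. Each $L_i$ is spanned by words. So it is the free left $R$-module on those words of $L_i$ that have no proper suffix in $L_i$, and $L_i/L_{i+2}$ is the free $R/J$-module on the same words. Now $J^j$ is spanned by the words of weight at least $(m+1)j$. Hence the generators have weight $(m+1)j$ if $i=2j$, and at most $(m+1)j+1$ if $i=2j+1$. For $i\le n$ these numbers are at most $h-m$. So $\mathrm{Tor}^{R/J}_i(\bZ,\bZ)$ vanishes in weights greater than $h-m$ for $i\le n$.

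The normalized bar complex that computes these groups is a direct sum of complexes $K_\omega$, indexed by the words $\omega$ in $x$ and $y$. Here $K_\omega$ is free on the ways of cutting $\omega$ into nonempty pieces of weight at most $m$. If $\omega$ has weight greater than $h-m$, then $K_\omega$ is exact in degrees $\le n$, and it remains so after tensoring with any abelian group.

Now let $C=T_m(V,W)$. Its normalized Hochschild complex splits according to weight and to total tensor length. Filter each summand by the tensor length of the factor $x_0$ of $\bx_0^i$. This filtration is finite, and the first and last faces vanish on the associated graded complex. The latter is therefore a direct sum of complexes $C'\ot V_\omega\ot_{\bZ}K_\omega$. Here $C'$ is a homogeneous component of $C$, and $V_\omega$ is the tensor product obtained from $\omega$ by replacing $x$ with $V$ and $y$ with $W$. The weight of $C'$ is at most $m$. So in total weight greater than $h$ only words of weight greater than $h-m$ occur, and the result follows.
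\end{proof}

\section{}
Here we prove Proposition~\ref{pr4.4}. The ground ring is $\bZ$ unless otherwise stated.

For a central element $f$ of a ring $R$, let $R\{f\}=R\oplus R\ep$ be the differential graded ring in which $\ep$ has degree $1$ and commutes with $R$, $\ep^2=0$ and $\partial\ep=f$. If $f$ is not a zero divisor, and $R$ and $R/(f)$ are free abelian, then $R\{f\}^\nat\to(R/(f))^\nat$ is an equivalence. The number of occurrences of $\ep$ filters $R\{f\}^\nat$, finitely in each degree, and the associated graded object is $R^\nat\ot\bZ\{0\}^\nat$. For $x$ central and $1\le d\le e$, the projection $R/(x^e)\to R/(x^d)$ is covered by the map $R\{x^e\}\to R\{x^d\}$ that sends $\ep$ to $x^{e-d}\ep$. We call these maps, and those induced by them, \emph{transition maps}.

Let $P=\bZ[x]$, and let $K^e$ be the cyclic object of $P\{x^e\}$ formed with tensor products over $P$. We give weight $1$ to $x$ and weight $e$ to $\ep$, and a subscript $w$ denotes the part of weight $w$. The next lemma is the familiar appearance of divided powers in the cyclic homology of a hypersurface.

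\begin{lemma}\label{leB.1}
Let $w\ge0$ and $j=\lfloor w/e\rfloor$. The group $\HC_i(K^e)_w$ is zero unless $i=2s$ with $s\ge j$. In that case it is infinite cyclic, with a generator $\eta^e_{w,s}$ such that $S(\eta^e_{w,s+1})=\eta^e_{w,s}$. If $d\le e$ and $j'=\lfloor w/d\rfloor$, then the transition map sends $\eta^e_{w,s}$ to $(j'!/j!)\,\eta^d_{w,s}$ for $s\ge j'$, and to $0$ for $s<j'$.
\end{lemma}

\begin{proof}
The normalized mixed complex of $K^e$ is free over $P$ on the elements $\mathbf g_i=\pm1\ot\ep^{\ot i}$, of degree $2i$, and $\mathbf g'_i=\pm\ep\ot\ep^{\ot i}$, of degree $2i+1$. We include $\partial$ in $b$. For a suitable choice of the signs, independent of $e$,
\[
b(\mathbf g_i)=B(\mathbf g_i)=0,\qquad b(\mathbf g'_i)=x^e\mathbf g_i,\qquad B(\mathbf g'_i)=-(i+1)\mathbf g_{i+1}.
\]
So $\HC_{2s+1}(K^e)$ and $\HC_{2s}(K^e)$ are the kernel and the cokernel of
\[
\bigoplus_{i\le s}P\mathbf g'_i\to\bigoplus_{i\le s}P\mathbf g_i,\qquad\mathbf g'_i\mapsto x^e\mathbf g_i-(i+1)\mathbf g_{i+1},
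\]
where $\mathbf g_{s+1}$ is read as $0$. The kernel is zero. In weight $w$ the cokernel has generators $x^{w-ei}\mathbf g_i$ for $i\le\min(s,j)$, and relations
\[
x^{w-ei}\mathbf g_i=(i+1)x^{w-e(i+1)}\mathbf g_{i+1}\qquad\text{for $i\le\min(s,j-1)$.}
\]
It is therefore zero if $s<j$, and free on $\eta^e_{w,s}=x^{w-ej}\mathbf g_j$ if $s\ge j$. The transition map sends this element to $x^{w-dj}\mathbf g_j$, and the relations for $K^d$ give the last assertion.
\end{proof}

We now realize $K^e$ inside the cyclic homology over $\bZ$ of a ring. By the Kan--Thurston theorem \cite{K-T}, there are a group $G'$ and a map $BG'\to\bC\mathrm P^\infty$ inducing an isomorphism on integral homology. Let $G$ be the central extension of $G'$ by an infinite cyclic group $\langle z\rangle$ classified by this map. By the Gysin sequence, $G$ is acyclic. Put $x=z-1\in\bZ[G]$. Since $\bZ[G]$ is free over $\bZ[z^{\pm1}]$, the element $x$ is not a zero divisor and the rings $\bZ[G]/(x^e)$ are free abelian. The following lemma adapts the decomposition by conjugacy classes of \cite{B}.

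\begin{lemma}\label{leB.2}
There are a direct summand $D^e$ of $\bZ[G]\{x^e\}^\nat$ and equivalences
\[
D^e\longrightarrow\bZ[z^{\pm1}]\ot_PK^e\longleftarrow K^e,
\]
all compatible with the transition maps.
\end{lemma}

\begin{proof}
Let $D^e$ be spanned by the tensors $g_0\ep^{i_0}\ot\cdots\ot g_p\ep^{i_p}$, with $g_j\in G$, such that $g_0\cdots g_p\in\langle z\rangle$. Since $z$ is central, these tensors and the remaining ones span complementary subobjects. The first map sends such a tensor to $g_0\cdots g_p\ot(\ep^{i_0}\ot\cdots\ot\ep^{i_p})$. For each $j\in\bZ$, the tuples with $g_0\cdots g_p=z^j$ form a simplicial set isomorphic to the nerve of $G$, which is acyclic. By the Eilenberg--Zilber theorem, the first map is an equivalence on the graded objects of the filtration by occurrences of $\ep$. So it is an equivalence. On Hochschild homology the second map is, in each even degree, the isomorphism $P/(x^e)\to\bZ[z^{\pm1}]/(x^e)$, and both sides vanish in odd degrees.
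\end{proof}

To introduce torsion while keeping our rings free, we use the Leavitt ring $L$. It has generators $s_0,\dots,s_c$ of degree $1$ and $s_0^*,\dots,s_c^*$ of degree $-1$, and relations $s_i^*s_j=\delta_{ij}$ and $\sum s_is_i^*=1$. By the diamond lemma, the words containing neither $s_0s_0^*$ nor any $s_i^*s_j$ form a $\bZ$-basis. The next lemma is an integral form of a computation of Ara and Corti\~nas \cite{A-C}.

\begin{lemma}\label{leB.3}
Let $Y$ be the direct summand of $L^\nat$ of degree $0$ for this grading. Then $\HH_0(Y)=\bZ/c$ and $\HH_i(Y)=0$ for $i>0$.
\end{lemma}

\begin{proof}
The relations say that the column $(s_i^*)$ is the inverse of the row $(s_i)$. So a derivation from $L$ to a bimodule is determined by its values on the $s_i$, and these values are arbitrary. Hence $\ker(L\ot L\to L)$ is the free bimodule on the elements $s_i\ot1-1\ot s_i$, and $\HH_*(L)$ is the homology of
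\[
L^{c+1}\to L,\qquad(y_i)\mapsto\sum(y_is_i-s_iy_i).
\]
Composed with the bijection $L\to L^{c+1}$, $y\mapsto(s_i^*y)$, this map becomes $\tau-\ide$, where $\tau(y)=\sum s_i^*ys_i$. So $\HH_*(Y)$ is the homology of $\tau-\ide$ on the degree zero part $L_0$ of $L$. This part is spanned by the products of $j$ unstarred generators followed by $j$ starred ones, and $\tau$ lowers $j$ when $j\ge1$. Moreover $\tau(1)=c+1$. Thus $\tau-\ide$ is multiplication by $c$ on $\bZ$, and it is bijective on $L_0/\bZ$, where $\tau$ is locally nilpotent.
\end{proof}

\begin{lemma}\label{leB.4}
For $w\ge1$ there are surjections $\HC_{2s}(K^e)_{w-1}\to\HC_{2s+1}(P/(x^e))_w$, compatible with the transition maps.
\end{lemma}

\begin{proof}
Write $P^\nat[p]=\bZ[x_0,\dots,x_p]$, and let $I$ be the kernel of the multiplication map from $P^\nat$ to the constant cyclic group $P$. We have $\HH_0(P)=P$, $\HH_1(P)=P\,dx$ and $\HH_i(P)=0$ for $i>1$. So $\HH_*(I)$ is concentrated in degree $1$, with basis $x_0^i(x_1-x_0)$, $i\ge0$. The weight one part $U$ of $I$ consists of the linear forms whose coefficients add up to zero, and $\HH_*(U)$ is $\bZ(x_1-x_0)$ in degree $1$. Since $I/I^2=U\ot P$, the projection $I\to I/I^2$ is an equivalence.

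Let $J^e$ be the kernel of the surjection $P\{x^e\}^\nat\to K^e$. Then $J^e/IJ^e=U\ot K^e$. Filtering by occurrences of $\ep$, we deduce that $J^e\to U\ot K^e$ is an equivalence. Lemma~\ref{le2.1} now gives $\HC_{2s+1}(J^e)_w\simeq\HC_{2s}(K^e)_{w-1}$. This group maps onto $\HC_{2s+1}(P/(x^e))_w$, because $\HC_{2s+1}(K^e)=0$. Every map used commutes with the transition maps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr4.4}]
We distinguish four cases. In each of them condition (1) and the equality $M^{m+1}=0$ are clear.

\smallskip

\noindent1)\enspace\emph{$n$ is even and $r<\rho$.} Take $C=\bZ[G]/(x^{m+1})$ and $M=(x)$. By Lemma~\ref{leB.2}, $\HC_*(K^{m+1})$ is a direct summand of $\HC_*(C)$, on which the projection to $C/M$ induces the transition map to $\HC_*(K^1)$. Here $n=2a$ and $\lfloor h/(m+1)\rfloor=a$. Let $\xi=\eta^{m+1}_{h,a+r}$. By Lemma~\ref{leB.1} its image is zero, since $a+r<h$, and $S^r(\xi)$ generates the summand $\HC_n(K^{m+1})_h\simeq\bZ$.

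\smallskip

\noindent2)\enspace\emph{$n$ is odd and $r<\rho$.} The degrees $n-1$ and $n$ have the same $\rho$. Take the pair and the class given by case~1) for $n-1$, and tensor the pair with $\bZ[y^{\pm1}]$. The degree zero part of $\bZ[y^{\pm1}]^\nat$ is the free abelian group on the nerve of $\bZ$. It splits as $\bZ\oplus Y$, where $\HH_*(Y)$ is $\bZ$ in degree $1$. By Lemma~\ref{le2.1}, for torsion free rings $R$ the group $\HC_*(R)$ is a direct summand of $\HC_{*+1}(R[y^{\pm1}])$, naturally and compatibly with $S$. The class from case~1) thus yields the required class.

\smallskip

\noindent3)\enspace\emph{$n$ is even and $r\ge\rho$.} Take $C=\bZ[G]/(x^{m+1})\ot L$ and $M=(x)$. By Lemmas~\ref{leB.2}, \ref{leB.3} and~\ref{le2.1}, $\HC_*(K^e\ot\bZ/c)$ is a direct summand of $\HC_*(\bZ[G]/(x^e)\ot L)$, compatibly with $S$ and with the transition maps. This summand equals $\HC_*(K^e)\ot\bZ/c$, because $\HC_*(K^e)$ is free. Let $\xi=\eta^{m+1}_{h,a+r}\ot1$. By Lemma~\ref{leB.1} its image is $(h!/a!)\,\eta^1_{h,a+r}\ot1=0$, and $S^r(\xi)$ generates the summand $\HC_n(K^{m+1})_h\ot\bZ/c\simeq\bZ/c$.

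\smallskip

\noindent4)\enspace\emph{$n$ is odd and $r\ge\rho$.} Now $n=2a-1$ and $h=(m+1)a$. Put $d=(h-1)!/(a-1)!$, so that $c=(m+1)d$. Take $C=P/(x^c)$ and $M=(x^d)$, and let $w=ca=dh$.

The periodic bimodule resolution shows that $\HH_*(P/(x^e))$ is the homology of
\[
P/(x^e)\xleftarrow{\ 0\ }P/(x^e)\xleftarrow{\ ex^{e-1}\ }P/(x^e)\xleftarrow{\ 0\ }\cdots,
\]
where the generators in degrees $2i$ and $2i+1$ have weights $ei$ and $ei+1$. In weight $ej$, with $j\ge1$, this complex is $\bZ\xleftarrow{e}\bZ$ in degrees $2j-1$ and $2j$. By Connes' exact sequence, the cyclic homology in that weight is $\bZ/e$ in each odd degree $\ge2j-1$ and zero elsewhere, and $S$ is bijective between these copies of $\bZ/e$.

Consequently $d$ kills $\HC_*(C/M)_w$, and $S^r$ maps $\HC_{n+2r}(C)_w$ isomorphically onto the summand $\HC_n(C)_w\simeq\bZ/c$. Let $\xi\in\HC_{n+2r}(C)_w$ be the image of $\eta^c_{w-1,\,a-1+r}$ under the surjection of Lemma~\ref{leB.4}. It is a generator, so (3) holds. We have $\lfloor(w-1)/c\rfloor=a-1$ and $\lfloor(w-1)/d\rfloor=h-1$. By Lemma~\ref{leB.1}, the image of $\xi$ in $\HC_{n+2r}(C/M)_w$ is divisible by $(h-1)!/(a-1)!=d$. Hence it is zero.
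\end{proof}

\end{document}
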